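\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{Thm*}{Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\hKh}{\widehat{Kh}{}}

\title{A short proof of the slice genus bound in $DTS^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Confirming a conjecture of Manolescu and Willis, Ren showed that the $s$-invariant of a knot in $\RP^3$ constrains the genus of the null-homologous surfaces it bounds in the unit disk bundle of $TS^2$. We give a simpler proof. It rests on two vanishing statements, both read off from the skein exact sequence, and needs no rank computation, no estimate on the quantum support of Khovanov homology, and no spectral sequence.
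\end{abstract}

\maketitle

\section{Introduction}
The invariant $s$ that Rasmussen \cite{Ras10} extracted from Lee's deformation \cite{Lee05} of Khovanov homology \cite{Kho00} satisfies $2g_4(K)\ge|s(K)|$ for every knot $K\subset S^3$. It was extended to null-homologous links in $S^1\times S^2$ by Manolescu, Marengon, Sarkar and Willis \cite{MMSW23}, and to links in $\RP^3$ by Manolescu and Willis \cite{MW25}.

The manifolds $S^1\times S^2$, $S^3$ and $\RP^3$ bound the disk bundles over $S^2$ of Euler numbers $0$, $1$ and $2$, and in each case $s$ constrains the null-homologous surfaces in the bundle. The first two cases are in \cite{MMSW23}. The third, where the bundle is the unit tangent disk bundle $DTS^2$, was conjectured in \cite[Conjecture~6.9]{MW25} and proved by Ren \cite{Ren24}. Du \cite{Du26} has since treated boundary connected sums of these bundles. This note gives a simpler proof of Ren's theorem.

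\begin{Thm*}[Ren]
Let $K\subset\RP^3=\partial DTS^2$ be a knot. If $K$ bounds a connected orientable surface $\Sigma$, smoothly and properly embedded in $DTS^2$, with $[\Sigma]=0$ in $H_2(DTS^2,\RP^3)$, then
$$2g(\Sigma)\ge-s(K).$$
\end{Thm*}

By a standard reduction, it is enough to find the $s$-invariants of certain links $T_p$, obtained by closing up a half twist on $2p$ strands. Ren does this in three steps. He bounds the bigraded support of Khovanov homology for two auxiliary families of links, by a joint induction. He then computes the rank of the top homology group, by matching a binomial recursion against the dimension of Lee homology. Finally, he finds the lowest quantum degree of that group and uses the collapse of the Lee spectral sequence.

We do not compute the top group. We look one homological degree lower, and observe that in even quantum degrees there is no homology at all (Lemma~\ref{lem:gap}). This gap lets a single saddle determine $s(T_p)$ from $s(T_{p-1})$. To establish the gap we need one bound on homological degree, which we get by multiplying the half twist by its inverse, one crossing at a time (Lemma~\ref{lem:top}).

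Section~\ref{sec:reduce} recalls the reduction, and Section~\ref{sec:s} computes $s(T_p)$. The only results we quote are the basic properties of the theory in \cite{MW25}. They are stated where they are needed.

\section{Reduction to an \texorpdfstring{$s$}{s}-invariant calculation}\label{sec:reduce}
The argument of this section is due to \cite{MMSW23,MW25}; see also \cite[Section~2]{Ren24}.

Links in $\RP^3$ have diagrams in $\RP^2$, which we draw as a disk with antipodal boundary points identified. Tangles are read from bottom to top. The \emph{projective closure} of a tangle with $n$ endpoints at each end is the diagram obtained by placing it in the disk so that the $i$th bottom endpoint is identified with the $(n+1-i)$th top endpoint. Let
$$\Delta_n=\sigma_{n-1}(\sigma_{n-2}\sigma_{n-1})\cdots(\sigma_1\cdots\sigma_{n-1})$$
be the positive half twist. Each of its strands closes up to one component. Let $T_p$ be the projective closure of $\Delta_{2p}$, with $p$ strands oriented up and $p$ down. This link is called $H_p$ in \cite{MW25} and $T(2;p,p)$ in \cite{Ren24}.

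With its orientation reversed, the circle bundle $\partial DTS^2$ is the quotient of the positive Hopf fibration of $S^3$ by $\pm1$. Nearby Hopf fibers make a positive full twist, so their images form the projective closure of a positive half twist. Hence $2p$ fibers of $\partial DTS^2$, $p$ with each orientation, form the mirror image $\overline{T_p}$. Moving the base points in $S^2$ shows that it does not matter which fibers are taken, or which $p$ strands point up.

We quote two properties of $s$. If an oriented cobordism $F\subset[0,1]\times\RP^3$ goes from $L_0$ to $L_1$ and each of its components meets $L_0$, then
\begin{equation}\label{eq:cob}
s(L_1)\ge s(L_0)+\chi(F)
\end{equation}
by \cite[Theorem~1.2]{MW25}. For a knot, $s$ is independent of the orientation and $s(\overline K)=-s(K)$ \cite[Section~4]{MW25}.

Now let $\Sigma$ be as in the theorem. Orient it and make it transverse to the zero section. Since $[\Sigma]=0$, there are $p$ positive and $p$ negative intersection points for some $p$, and after a finger move we may assume $p\ge1$. Deleting a thin neighborhood of the zero section leaves a connected cobordism in $[0,1]\times\RP^3$ from $\overline{T_p}$ to $K$, of Euler characteristic $1-2g(\Sigma)-2p$. Reversing both factors of $[0,1]\times\RP^3$ turns it into a cobordism from $\overline K$ to $T_p$. By \eqref{eq:cob},
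\begin{equation}\label{eq:reduce}
s(T_p)\ge-s(K)+1-2g(\Sigma)-2p.
\end{equation}

\section{The \texorpdfstring{$s$}{s}-invariant of \texorpdfstring{$T_p$}{Tp}}\label{sec:s}
The theorem follows from \eqref{eq:reduce} and the next statement.

\begin{Prop}\label{prop:s}
For every $p\ge1$ we have $s(T_p)=1-2p$.
\end{Prop}

Several ingredients of our proof are borrowed. Removing the crossings of a twist one by one is the induction scheme of Sto\v{s}i\'c \cite{Sto09}. The links $P_n^j$ below are isotopic to Ren's links $T_n^{n-1-j}$, and the identification of their smoothings also appears in \cite{Ren24}. Pulling caps through twists is a standard device \cite{Roz14,Wil21}. Degree bounds of the same kind as Lemma~\ref{lem:top} occur in \cite{Sto09,Tag13,EH18}, and the instance we apply is among those obtained in \cite{Ren24}. Following a Lee class through a saddle, and regrading so that the top degree is zero, are ideas used for links in $S^3$ in \cite{Ren23,RW24,Nah26}. Closest to our last step is Nahm's argument \cite{Nah26}, which controls the saddle by comparing the dimensions of Khovanov and Lee homology. What we add is the proof of Lemma~\ref{lem:top} by cancellation, and the use of Lemma~\ref{lem:gap} in place of any dimension count.

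\subsection{Review of the Lee complex in \texorpdfstring{$\RP^3$}{RP3}}
Everything in this subsection is from \cite[Sections~2--5]{MW25}. We work over $\Q$, and from now on all links are null-homologous. The shifts $[a]$ and $\{b\}$ raise the homological degree $h$ by $a$ and the quantum degree $q$ by $b$.

An unoriented diagram $D$ has a cube complex $\tC(D)$. A complete resolution with $r$ circles, in which $i$ crossings receive the $1$-smoothing, contributes $V^{\otimes r}[i]\{i\}$. Here $V$ has a basis $1,X$ in quantum degrees $1,-1$. The differential is a sum of terms of bidegrees $(1,0)$ and $(1,4)$, so the complex is filtered. The \emph{filtration degree} of a nonzero cohomology class is the largest $\ell$ for which it has a representative supported in quantum degrees $\ge\ell$. The complex is also the direct sum of its parts of even and of odd quantum degree. Both parts can be nonzero, because in $\RP^2$ changing a smoothing may preserve the number of circles.

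\begin{enumerate}
\item[(K1)] Suppose $D$ is oriented, represents $L$, and has $N_+$ positive and $N_-$ negative crossings. Its Lee complex is $C(D)=\tC(D)[-N_-]\{N_+-2N_-\}$. The cohomology of the associated graded complex is the Khovanov homology $Kh^{h,q}(L)$, an invariant of $L$. By construction it vanishes for $h>N_+$.
\item[(K2)] The orientation determines a nonzero \emph{Lee class} in $H^0(C(D))$, of filtration degree $s(L)-1$.
\item[(K3)] Let $D_0,D_1$ be the two smoothings of $D$ at a crossing. Up to shifts, $\tC(D)$ is the cone of the saddle map $\tC(D_0)\to\tC(D_1)$. If $D_0$ and $D_1$ are oriented so that the saddle is an oriented cobordism, this map takes the Lee class to a nonzero multiple of the Lee class.\footnote{Lee classes involve auxiliary choices, which do not affect their filtration degrees. Here the choices for $D_0$ and $D_1$ are made compatibly.}
\item[(K4)] Let $U$ be an unknot in a small ball. Then $Kh(U)=V$ and $s(U)=0$. Adding $U$ as a split component tensors the complex with $V$ and the Lee class with $1\pm X$, so $Kh(L\sqcup U)=Kh(L)\otimes V$ and $s(L\sqcup U)=s(L)-1$.
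\end{enumerate}

Write $\cap_i$ and $\cup_i$ for a cap and a cup at positions $i,i+1$. The $0$-smoothing of $\sigma_i^{-1}$ is $\cap_i\cup_i$, and its $1$-smoothing is the trivial braid.

\subsection{Computing \texorpdfstring{$s$}{s}}
We first choose gradings adapted to a half twist. A \emph{boxed diagram} is a diagram $D$ with a marked rectangle, the \emph{box}, whose content is $\Delta_m$ for some $m\ge0$. If $c$ crossings lie outside the box, put
$$\hC(D)=\tC(D)\left[-\tfrac{m^2}4-c\right]\left\{\tbinom m2-\tfrac{3m^2}4-c\right\},$$
and let $\hKh(D)$ be the cohomology of the associated graded complex. No orientation is involved. For odd $m$ the degrees are fractional, which does no harm. This normalization has two useful properties.

First, give $D$ any orientation. Say that $\frac m2+k$ strands of the box point up and $\frac m2-k$ point down, and that $n_+$ positive and $n_-$ negative crossings lie \emph{outside} the box. Exactly $\frac{m^2}4-k^2$ of the $\binom m2$ crossings in the box are negative, so (K1) gives
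\begin{equation}\label{eq:shift}
C(D)=\hC(D)[k^2+n_+]\{3k^2+2n_+-n_-\}.
\end{equation}
The shift does not involve $m$. Thus two boxed diagrams of one oriented link with the same $k,n_+,n_-$ have the same $\hKh$. In particular, $\hKh$ is unchanged when a cap is pulled through the box by the isotopy
\begin{equation}\label{eq:cap}
\Delta_m\,{\cap_i}\;\simeq\;{\cap_{m-i}}\,\Delta_{m-2},
\end{equation}
since the two strands that leave the box point in opposite directions.

Second, for a crossing outside the box, $\hC(D)$ is the cone of the saddle map
\begin{equation}\label{eq:cone}
f\colon\hC(D_0)\{-1\}\longrightarrow\hC(D_1),
\end{equation}
and contains $\hC(D_1)$ as an unshifted subcomplex. The map $f$ respects the filtration and the parity of $q$. Passing to associated graded complexes gives exact sequences
\begin{equation}\label{eq:skein}
\hKh^{h,q+1}(D_0)\longrightarrow\hKh^{h,q}(D_1)\longrightarrow\hKh^{h,q}(D).
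\end{equation}

\begin{Lem}\label{lem:top}
Every boxed diagram $D$ has $\hKh^{h,*}(D)=0$ for $h>0$. Equivalently, if $D$ is oriented and represents $L$, then $Kh^{h,*}(L)=0$ for $h>k^2+n_+$.
\end{Lem}

\begin{proof}
The two forms are equivalent by \eqref{eq:shift}. Fix $h>0$ and induct on the number $m$ of strands in the box. For a braid word $\beta$, let $D(\beta)$ be the result of inserting $\beta$ just above the box.

Consider the crossing $\sigma_i^{-1}$ next to the box in $D(\sigma_i^{-1}\beta)$. Its $1$-smoothing is $D(\beta)$. Its $0$-smoothing has a cap on top of the box, so has $\hKh^{h,*}=0$ by \eqref{eq:cap} and induction. By \eqref{eq:skein}, $\hKh^{h,*}(D(\beta))$ embeds in $\hKh^{h,*}(D(\sigma_i^{-1}\beta))$. Inserting the letters of $\Delta_m^{-1}$ in this way, from last to first, we obtain
$$\hKh^{h,*}(D)\hookrightarrow\hKh^{h,*}(D(\Delta_m^{-1})).$$
For $m\le1$ there are no letters to insert, so no induction hypothesis is needed.

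Orient $D(\Delta_m^{-1})$, and let $L'$, $k'$, $n_+'$ be its link and its values of $k$, $n_+$. By \eqref{eq:shift}, the group on the right is $Kh^{h+(k')^2+n_+',*}(L')$. Cancelling $\Delta_m\Delta_m^{-1}$ gives a diagram of $L'$ with at most $n_+'$ positive crossings, so this group is zero by (K1).
\end{proof}

For even $n\ge2$ and $0\le j\le n-1$, let $P_n^j$ be the projective closure of
$$\Delta_n\,\sigma_j^{-1}\sigma_{j-1}^{-1}\cdots\sigma_1^{-1},$$
with the box around $\Delta_n$. Let $P_0^0$ be the empty diagram, whose complex is $\Q$ in bidegree $(0,0)$. Thus $P_{2p}^0$ is a diagram of $T_p$.

For $j\ge1$, the $1$-smoothing of $P_n^j$ at $\sigma_j^{-1}$ is $P_n^{j-1}$. Call the $0$-smoothing $R_n^j$. Pull its cap down through the box by \eqref{eq:cap}, and then across the boundary of the disk, so that it reappears at the top as $\cap_j$. This preserves $k$ and $n_\pm$, and gives the projective closure of
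$$\Delta_{n-2}\;{\cup_j}\,\sigma_{j-1}^{-1}\cdots\sigma_1^{-1}\,{\cap_j}.$$
For $j=1$ this is $P_{n-2}^0\sqcup U$. For $j\ge2$ the cap commutes with $\sigma_{j-2}^{-1}\cdots\sigma_1^{-1}$, and ${\cup_j}\,\sigma_{j-1}^{-1}\,{\cap_j}$ is a negative kink. So we get $P_{n-2}^{j-2}$ with one extra negative kink outside the box. By (K4) and \eqref{eq:shift},
\begin{equation}\label{eq:R}
\hKh^{h,q+1}(R_n^j)\cong
\begin{cases}
\hKh^{h,q}(P_{n-2}^0)\oplus\hKh^{h,q+2}(P_{n-2}^0),&j=1,\\[2pt]
\hKh^{h,q}(P_{n-2}^{j-2}),&j\ge2.
\end{cases}
\end{equation}

\begin{Lem}\label{lem:gap}
If $q$ is even, then $\hKh^{-1,q}(P_n^j)=0$ for all the diagrams $P_n^j$.
\end{Lem}

\begin{proof}
Induct on $n=2p$; the case $n=0$ is clear. For $n\ge2$, the induction hypothesis and \eqref{eq:R} give $\hKh^{-1,q+1}(R_n^j)=0$. So \eqref{eq:skein} provides injections
$$\hKh^{-1,q}(P_n^0)\hookrightarrow\hKh^{-1,q}(P_n^1)\hookrightarrow\cdots\hookrightarrow\hKh^{-1,q}(P_n^{n-1}).$$
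Let $L$ be the link $P_n^{n-1}$ with all strands oriented up. Then $k=p$, $n_+=0$ and $n_-=2p-1$, so the last group is $Kh^{p^2-1,\,q+3p^2-2p+1}(L)$.

If $p=1$, then $L=U$, and this group is $Kh^{0,q+2}(U)$, which is zero because $q$ is even.

If $p\ge2$, note that the braid $\Delta_n\sigma_{n-1}^{-1}\cdots\sigma_1^{-1}$ equals the half twist on the last $n-1$ strands. Drawing the box around this smaller half twist gives a boxed diagram of $L$ with $k=p-\frac12$ and $n_+=0$. Since $p^2-1>(p-\frac12)^2$, the group is zero by Lemma~\ref{lem:top}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:s}]
Induct on $p$, and put $n=2p$. Orient the strands of $\Delta_n$ alternately up and down. This orients $R_n^1$ as $T_{p-1}\sqcup U$ and $P_n^0$ as $T_p$, and makes the saddle between them an oriented cobordism. Both diagrams have $k=n_+=n_-=0$, so for them $\hC$ is the Lee complex. By \eqref{eq:cone}, $\hC(P_n^1)$ is the cone of
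$$f\colon A\to B,\qquad A=C(R_n^1)\{-1\},\quad B=C(P_n^0).$$

We have $s(T_{p-1}\sqcup U)=2-2p$, by (K4) and, when $p\ge2$, the induction hypothesis. So the Lee class $x\in H^0(A)$ has filtration degree $-2p$. By (K2) and (K3), $f_*x$ has filtration degree $s(T_p)-1$. This is at least $-2p$ because $f$ is filtered. It remains to show that it is at most $-2p$.

In each of $A$, $B$ and the cone, the generators whose quantum degree is odd or greater than $-2p$ span a subcomplex. Write $Q(\cdot)$ for the quotient by it. The filtration degree of $x$ is the smaller of those of its even and odd parts. Being even, it is attained by the even part, so $x$ has nonzero image in $H^0(Q(A))$. Now consider the exact sequence
$$H^{-1}\bigl(Q(\hC(P_n^1))\bigr)\longrightarrow H^0(Q(A))\xrightarrow{\ f_*\ }H^0(Q(B)).$$
The complex $Q(\hC(P_n^1))$ has a finite filtration whose graded pieces have cohomology $\hKh^{*,q}(P_n^1)$ with $q$ even. So the group on the left vanishes by Lemma~\ref{lem:gap}, and $f_*x$ has nonzero image in $H^0(Q(B))$. Hence $f_*x$ has no representative supported in quantum degrees greater than $-2p$. This proves the proposition, and with it the theorem.
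\end{proof}

\begin{Rmk}
Besides the theorem, Ren \cite{Ren24} conjectures a genus bound in every homology class, and proves it for $[\Sigma]=\pm1,\pm2,\pm3$. We make no claim about nonzero classes. For $[\Sigma]=2k$, the relevant Lee class lies in degree $-k^2$ of $\hC(P_n^0)$, whereas Lemma~\ref{lem:gap} controls the saddle only in degree $0$.
\end{Rmk}

\end{document}
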